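# An exact relation between frustration and sound attenuation in a stable three-dimensional solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of harmonic glasses indicate that the exponent $\alpha$ of the sound attenuation, $\Gamma(Q)\propto Q^\alpha$, drops to about 2 when the low-frequency modes remain frustrated. We prove a quantitative form of this correlation in a three-dimensional lattice solid with short-range forces, uniform shear modulus and independent random bulk moduli, some of them negative. Every realization is stable, and the disorder need not be weak or dilute. The longitudinal Brillouin line is asymptotically Lorentzian, with width $\Gamma=(3\pi/8)(c_L/c_T)^2\rho F$, where $\rho$ is the density of states and $F$ the frustration of the modes at the frequency of the line. Every exponent $1<\alpha<3$ occurs. In this range $F$ has a nonzero low-frequency limit exactly when $\alpha\le2$, and then $\alpha=d-1$, with $d$ the spectral dimension. Without frustration the width is $o(Q^\alpha)$ for every $\alpha<3$.

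---

Why the Brillouin peaks of glasses broaden as $Q^2$ at Terahertz frequencies is a long-standing question in the dynamics of disordered solids. Angelani, Montagna, Ruocco and Viliani [1] proposed frustration as the cause: a normal mode lowers the energy of some atoms while raising that of others. Their simulated glasses formed two groups, one with $\alpha\ge3$ and a frustration index vanishing at low frequency, the other with $\alpha\approx1.5$–$2$ and an index tending to a constant. Related work has led to the following picture.

*i)* Rayleigh's law $\alpha=4$ is found at small $Q$ in theories and simulations of stable glasses [2]. For independent scalar springs, departures from it have been tied to unstable modes [3].

*ii)* Self-consistent approximations give $\Gamma\propto Q^2$ at an elastic instability, driven either by modulus fluctuations [4] or by compressive stress [5].

*iii)* Soft local modes damp sound resonantly [6]. The closest work to ours is by Shimada, Mizuno and Ikeda [7]. Within the effective medium approximation, they showed that a stiffness distribution with an edge exponent $\beta$ at a local instability gives excess modes with density $\omega^{2\beta+1}$.

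*iv)* Rigorous long-time homogenization [8] treats uniformly positive moduli and stops before the wave is damped. Rigorous control at the scale of the linewidth is available for the weakly disordered Anderson model [9].

To our knowledge, the correlation of Ref. [1] has not been derived, and no uncontrolled approximation has yet been avoided in obtaining a $Q^2$ line for a stable three-dimensional solid with independent disorder. In this Letter we do both for one class of solids, and replace the correlation by an identity with an explicit coefficient. The resonance mechanism is that of Refs. [6,7]. What is new is the identity, the threshold at $\alpha=2$, and a proof that includes all multiple scattering.

Our samples consist of unit cubic cells $x\in\mathbb Z^3$. The face between $x$ and $x+\hat a$ has unit mass and normal displacement $u_a(x)$. The strains are

$$e_{aa}(x)=u_a(x)-u_a(x-\hat a),\qquad e_{ab}(x)=\tfrac12\big[u_a(x+\hat b)-u_a(x)+u_b(x+\hat a)-u_b(x)\big]\quad(a\ne b),$$

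and the dilatation is $\vartheta=\sum_a e_{aa}\equiv Bu$. Taking the shear modulus, and hence $c_T$, equal to 1, the energy is

$$U=\sum_x\Big\{\tfrac12K_x\vartheta(x)^2+\sum_{a,b}\big[e_{ab}(x)-\tfrac13\delta_{ab}\vartheta(x)\big]^2\Big\}=\tfrac12(u,Hu).\tag1$$

A cell with $K_x<0$ sits at a maximum of its bulk energy and is held there by the surrounding material [10].

Put $q_a=2\sin(Q_a/2)$, and let $L=BB^\dagger$ be minus the lattice Laplacian, with symbol $q^2$. Fourier transformation gives $\sum_{ab}|e_{ab}|^2=\frac12(q^2|u|^2+|q\cdot u|^2)$, so

$$H=H_T+B^\dagger MB,\qquad M_x=K_x+\tfrac43.\tag2$$

Here $H_T\ge0$ has symbol $q^2\delta_{ab}-q_aq_b$, and $H_TB^\dagger=0$. This decoupling is the lattice form of Hill's solution for composites of uniform shear modulus [11].

The displacement $B^\dagger L^{-1}\delta_x$ dilates only the cell $x$. It has energy $M_x/2$ and squared norm $g_0=(L^{-1})_{00}\approx0.2527$. Together with (2), this shows that the solid is stable if and only if all $M_x\ge0$.

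We take the $M_x$ independent and identically distributed in $(0,M_+]$. We assume that on some interval $(-\infty,M_1)$, with $0<M_1<4/3$, their law has a density $p$ that is Hölder continuous with exponent $\beta\in(0,1)$. Since $p$ vanishes on the negative axis, $p(M)\le CM^\beta$. The law is otherwise arbitrary, and $p\equiv0$ is allowed. With $\langle\cdot\rangle$ the disorder average, define

$$m_x=1/M_x,\qquad \bar m=\langle m_0\rangle,\qquad c=\bar m^{-1/2},\qquad s(w)=\Big\langle\frac1{M_0-w}\Big\rangle,\qquad \alpha=1+2\beta.$$

For real $w$, $s(w)$ means the limit from above. The constant $c$ will be the longitudinal sound velocity $c_L$.

We next define the frustration. Each cell carries two elements, the two terms in (1). In a normalized mode $n$ their energies add up to $\omega_n^2/2$. The frustrated elements, those whose energy decreases, release $f_n/2$ in total, where

$$f_n=\sum_xK_x^-\,\vartheta_n(x)^2,\qquad K^-=\max(-K,0).$$

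Our index $F$ is the mean of $f_n$ over the modes in a frequency window $I$. In the infinite lattice, with $\Pi_I$ the projector on those modes,

$$\rho=\frac1{|I|}\sum_a\big\langle(\Pi_I)_{0a,0a}\big\rangle,\qquad \rho F=\frac1{|I|}\big\langle K_0^-(B\Pi_IB^\dagger)_{00}\big\rangle.\tag3$$

The absolute deviations of the element energies from their mean add up to $f_n+O(\omega_n^2)$. Up to normalization, $F$ is therefore the index of Ref. [1] with elements in place of atoms and the mean absolute deviation in place of the standard deviation. The former deviation is a lower bound for the latter.

Finally, let $R(Q,z)$ be the component along $q$ of the Fourier transform of $\langle(H-z)^{-1}\rangle$. The longitudinal line is the probability measure $\mathcal S_Q$ on $\omega'\ge0$ defined by $R(Q,z)=\int\mathcal S_Q(d\omega')/(\omega'^2-z)$. The one-phonon dynamic structure factor differs from it by a factor proportional to $Q^2/\omega'^2$, which is constant across a narrow line.

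**Theorem.** *Let $Q\to0$ and $\omega=c|Q|$.*

*(i) For each fixed $t_0$, uniformly for $|t|\le t_0|Q|^{-\alpha}$,*

$$\int e^{-i\omega't}\,\mathcal S_Q(d\omega')-e^{-i\Omega t-\Gamma|t|/2}\longrightarrow0,\tag4$$

*where*

$$\Gamma=\pi c^2\omega\,p(g_0\omega^2),\qquad \Omega=\omega\Big\{1-\tfrac{c^2}2\big[\mathrm{Re}\,s(g_0\omega^2)-\bar m\big]\Big\}.\tag5$$

*(ii) Let $I=[\omega,\omega+h]$, with $h/\omega\to0$ and $h/\omega^\alpha$ bounded away from zero. With the Debye density $\rho_D=(2+c^{-3})\omega^2/2\pi^2$,*

$$\rho=\rho_D+2g_0\,\omega\,p(g_0\omega^2)+o(\omega^2+\omega^\alpha),\qquad \rho F=\tfrac83\,\omega\,p(g_0\omega^2)+o(\omega^\alpha).\tag6$$

*Consequently*

$$\boxed{\ \Gamma(Q)=\frac{3\pi}8\,c^2\,\rho(\omega)F(\omega)+o(\omega^\alpha).\ }\tag7$$

The distribution of the moduli enters (7) only through measurable quantities. If $p(M)\sim AM^\beta$ with $A>0$, the theorem gives

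$$\Gamma\sim\pi Ac^2g_0^\beta\,(c|Q|)^\alpha,\qquad F\sim\frac4{3g_0}\,\frac{\rho_F}{\rho_D+\rho_F},\qquad \rho_F=2Ag_0^{1+\beta}\omega^\alpha.\tag8$$

There are three regimes:

| Exponent | Density of states | Frustration as $\omega\to0$ |
|---|---|---|
| $1<\alpha<2$ | $\propto\omega^\alpha$ | $F\to4/3g_0$ |
| $\alpha=2$ | $\propto\omega^2$, above the Debye level | $F\to F_0\in(0,4/3g_0)$ |
| $2<\alpha<3$ | $\sim\rho_D$ | $F\propto\omega^{\alpha-2}\to0$ |

If instead all $K_x\ge0$, then $F=0$ and the theorem applies with $p\equiv0$ and any $\beta<1$. The width is then $o(|Q|^\alpha)$ for every $\alpha<3$. In this class of solids, frustration is thus necessary for the $Q^2$ law.

The proof uses four standard facts.

- The Cauchy integral of a $\beta$-Hölder density is $\beta$-Hölder up to the real axis, where its imaginary part is $\pi$ times the density [12]. This applies to $s(w)$ and to $s_-(w)=\langle K_0^-/(M_0-w)\rangle$ on the half-disc $|w|\le M_1/2$, $\mathrm{Im}\,w\ge0$. Also $s(0)=\bar m$.
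- The lattice Green function [13] satisfies, for small $T$ with $\mathrm{Im}\sqrt T>0$ and for $0<\lambda\le1$,
$$(L-T)^{-1}_{00}=g_0+\frac{i\sqrt T}{4\pi}+O(|T|),\qquad 0<(L+\lambda)^{-1}_{x0}\le\frac{Ce^{-\sqrt\lambda|x|/C}}{1+|x|}.\tag9$$
- Independent centred variables obey $\langle|\sum\xi_x|^r\rangle\le2\sum\langle|\xi_x|^r\rangle$ for $1\le r\le2$ [14].
- Off the spectrum, the resolvent of a bounded finite-range self-adjoint operator decays exponentially, uniformly in the disorder [15]. This justifies the Fourier sums below.

We write $z=\lambda+i\eta$, fix $\delta>0$, and let $\lambda\to0$ in the range

$$\delta\lambda^{1+\beta}\le\eta\le\lambda.\tag{10}$$

Because $\delta$ is arbitrary, this range resolves the line. Constants $C$ depend only on the law of $M_0$. Terms $o(1)$ may depend on $\delta$ but are uniform in $\eta$ and $Q$. We put $\|\xi\|=\langle|\xi|^2\rangle^{1/2}$.

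*(a)* We first reduce the problem to a scalar one. The operator

$$G(z)=M^{1/2}(M^{1/2}LM^{1/2}-z)^{-1}M^{1/2}$$

is the bounded inverse of $L-zm$, so $zGm=GL-1$. From (2), $(H-z)^{-1}B^\dagger=B^\dagger Gm$, and therefore

$$B(H-z)^{-1}B^\dagger=LGm=m+z\,mGm.\tag{11}$$

Hence $R$ is the Fourier transform of $\langle Gm\rangle$. In terms of $\psi(x)=\sum_yG_{xy}e^{iQ\cdot y}$ and $g=\langle\psi(0)\rangle$,

$$R(Q,z)=(q^2g-1)/z.\tag{12}$$

The field $\psi$ solves $(L-zm)\psi=e^{iQ\cdot x}$, and $e^{-iQ\cdot x}\psi(x)$ is stationary. Average this equation at $x=0$, first as it stands and then after multiplication by $\overline{\psi(0)}$. Since $\langle\overline{\psi(0)}(L\psi)(0)\rangle$ is real, we obtain

$$q^2g-z\langle m_0\psi(0)\rangle=1,\qquad \mathrm{Im}\,g=\eta\langle m_0|\psi(0)|^2\rangle\ge\eta\|\psi(0)\|^2/M_+.\tag{13}$$

Eliminating all sites $x\neq0$ by a Schur complement gives

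$$G_{00}=\frac\gamma{1-zm_0\gamma},\qquad \psi(0)=\frac v{1-zm_0\gamma},\tag{14}$$

where $\gamma$ and $v$ do not depend on $M_0$. By (11),

$$\big[B(H-z)^{-1}B^\dagger\big]_{00}=\frac1{M_0-z\gamma}.\tag{15}$$

The left side has positive imaginary part, so $\mathrm{Im}(z\gamma)>0$. The main task is to show that $\gamma$ stays close to $g_0$ throughout (10), although the $m_x$ may have infinite variance.

*(b)* We obtain preliminary bounds from negative $z$. There,

$$G_{00}(-\lambda)=\sup_\phi\Big\{2\phi(0)-(\phi,L\phi)-\lambda\sum_xm_x\phi(x)^2\Big\}\le g_0.$$

Take $\phi=(L+\lambda)^{-1}\delta_0$, for which $(\phi,L\phi)\le\phi(0)$. By (9), the quantity $X=g_0-G_{00}(-\lambda)$ satisfies

$$0\le X\le\min\big(g_0,\ C\lambda^{1/2}+Y\big),\qquad Y=\lambda\sum_xm_x\phi(x)^2,\qquad \langle Y\rangle\le C\lambda^{1/2}.\tag{16}$$

Choose $r\ne3/2$ with $\max(1,2\beta,\beta+\frac34)<r<1+\beta$, which is possible because $\beta<1$. Then $\langle m_0^r\rangle<\infty$, and the moment inequality gives

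$$\langle|Y-\langle Y\rangle|^r\rangle\le C\lambda^r\sum_x\phi(x)^{2r}\le C(\lambda^r+\lambda^{2r-3/2})=o(\lambda^{2\beta}).\tag{17}$$

Write $G_{00}(z)=\int\sigma(dE)/(E-z)$, with $\sigma$ a positive measure on $[0,\infty)$. The variable $X$ is monotone in $\lambda$ and its mean tends to zero, so almost surely $\int\sigma(dE)/E=g_0$. It follows that

$$X=\int\frac{\lambda\,\sigma(dE)}{E(E+\lambda)},\qquad G_{00}(z)-g_0=\int\frac{z\,\sigma(dE)}{E(E-z)}.$$

For $\eta\le\lambda$ we have $|E-z|\ge\eta(E+\lambda)/3\lambda$, whence

$$|G_{00}(z)-g_0|\le C(\lambda/\eta)X.\tag{18}$$

In particular, $|zG_{00}|\le C\delta^{-1}\lambda^{1-\beta}$ almost surely in the range (10).

These bounds transfer to $\gamma$. Fix $M_c>0$ such that the event $M_0\ge M_c$ has positive probability. On this event, $\gamma=G_{00}/(1+zm_0G_{00})$ differs from $G_{00}$ by $o(1)|G_{00}|$. Since $\gamma$ is independent of the event,

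$$|z\gamma|=o(1)\ \text{ almost surely},\qquad \|\gamma-g_0\|\le C\|G_{00}-g_0\|+o(1).\tag{19}$$

*(c)* We now compare $g$ with the propagator of a uniform medium,

$$\tilde g=\frac1{q^2-T},\qquad T=z\,s(g_0z).$$

Note that $|T|\le C\lambda$ and $\mathrm{Im}\,T=\eta\langle M_0/|M_0-g_0z|^2\rangle\ge\eta/C$. Thus $\eta|\tilde g|^2\le C\,\mathrm{Im}\,\tilde g$.

By (14), the averages of $m_0\psi(0)$ and $\psi(0)$ over $M_0$ alone are $v\,s(z\gamma)$ and $v[1+z\gamma\,s(z\gamma)]$. Their ratio is $\tau(z\gamma)$, where $\tau(w)=s(w)/[1+ws(w)]$. By (19), $z\gamma$ lies in the half-disc where $s$ is Hölder and $\tau(w)=s(w)+O(|w|)$. The first equation in (13) becomes the exact identity

$$(q^2-T)g=1+\big\langle[z\tau(z\gamma)-T]\,\psi(0)\big\rangle.\tag{20}$$

Define $\kappa=\|z\tau(z\gamma)-T\|/\eta$. Hölder continuity, Jensen's inequality and (10) give

$$\kappa\le C\delta^{-1}\big(\|\gamma-g_0\|^\beta+\lambda^{1-\beta}\|\gamma\|\big).\tag{21}$$

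Apply the Cauchy–Schwarz inequality to (20) and use the second part of (13):

$$|g-\tilde g|\le\kappa\eta\,|\tilde g|\,\|\psi(0)\|\le C\kappa\,(\mathrm{Im}\,\tilde g\ \mathrm{Im}\,g)^{1/2}.$$

If $C\kappa\le1$, this implies $\mathrm{Im}\,g\le3\,\mathrm{Im}\,\tilde g$. Substituting back, and then integrating over the Brillouin zone with the help of (9), we find

$$|g-\tilde g|\le C\kappa\,\mathrm{Im}\,\tilde g,\qquad \big|\langle G_{00}\rangle-(L-T)^{-1}_{00}\big|\le C\kappa\,\lambda^{1/2}.\tag{22}$$

*(d)* The estimates are closed by continuity in $\eta$. Put $J(y)=\langle\mathrm{Im}\,G_{00}(\lambda+iy)\rangle$. There is a constant $C_1$ such that $J(\eta)\le C_1\lambda^{1/2}$ in two cases: when $\eta=\lambda$, by (16) and (18), and whenever $\kappa$ is small, by (22).

Suppose that $J(y)\le2C_1\lambda^{1/2}$ for all $y\in[\eta,\lambda]$. The spectral representation gives $|\partial_yG_{00}|\le\mathrm{Im}\,G_{00}/y$, so

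$$\langle|G_{00}(z)-g_0|\rangle\le C\langle X\rangle+\int_\eta^\lambda J(y)\frac{dy}y\le C\lambda^{1/2}\ln(1/\lambda).\tag{23}$$

To bound the second moment we separate two events. If $|Y-\langle Y\rangle|\le\lambda^{1/2}$, then $X\le C\lambda^{1/2}$, and we apply (18) to one factor of $|G_{00}-g_0|^2$. Otherwise (16) gives $X^2\le CX^r\le C|Y-\langle Y\rangle|^r$, and we apply (18) to both factors. Using (10), (17) and (23),

$$\begin{aligned}\|G_{00}-g_0\|^2&\le C\frac{\lambda^{3/2}}\eta\langle|G_{00}-g_0|\rangle+C\frac{\lambda^2}{\eta^2}\langle|Y-\langle Y\rangle|^r\rangle\\ &\le C\delta^{-1}\lambda^{1-\beta}\ln(1/\lambda)+o(1)=o(1).\end{aligned}$$

By (19) and (21), $\kappa=o(1)$, and therefore $J(\eta)\le C_1\lambda^{1/2}$. This is strictly stronger than the supposition. Since $J$ is continuous, the supposition holds on the whole range (10) once $\lambda$ is small. On that range we have proved

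$$\|\gamma-g_0\|=o(1),\qquad g=\tilde g\,[1+o(1)],\qquad \langle G_{00}\rangle=(L-T)^{-1}_{00}+o(\lambda^{1/2}).\tag{24}$$

*(e)* To obtain the line shape, set $z=\omega^2+\omega^{\alpha+1}\zeta$, with $\zeta$ fixed in the upper half-plane. This point lies in (10) for a suitable $\delta$. We have $q^2=\bar m\omega^2+O(\omega^4)$ with $\alpha+1<4$, and $s(g_0z)=s(g_0\omega^2)+o(\omega^{2\beta})$. Hence

$$q^2-T=\bar m\,\omega^{\alpha+1}\big[\zeta_Q-\zeta+o(1)\big],\qquad \zeta_Q=-c^2\omega^{-2\beta}\big[s(g_0\omega^2)-\bar m\big].$$

The point $\zeta_Q$ stays bounded, and $\mathrm{Im}\,\zeta_Q=-\pi c^2\omega^{-2\beta}p(g_0\omega^2)\le0$. Equations (12) and (24) now give

$$\omega^{\alpha+1}R(Q,z)-\frac1{\zeta_Q-\zeta}\longrightarrow0.$$

The first term is the Stieltjes transform of the law of $(\omega'^2-\omega^2)/\omega^{\alpha+1}$ under $\mathcal S_Q$. The second is that of a Lorentzian with centre $\mathrm{Re}\,\zeta_Q$ and half-width $|\mathrm{Im}\,\zeta_Q|$, possibly zero.

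Along any subsequence on which $\zeta_Q$ converges, the two laws therefore have the same weak limit. The variable $(\omega'-\omega)/\omega^\alpha$ is asymptotically half of $(\omega'^2-\omega^2)/\omega^{\alpha+1}$. Weak convergence implies locally uniform convergence of characteristic functions, which proves (i).

*(f)* For (ii), take $z$ in (10) with $\eta=o(\lambda)$. By (15), the frustration-weighted spectral measure in (3), as a measure in $\omega^2$, has Stieltjes transform $\langle s_-(z\gamma)\rangle$. By (24) and Hölder continuity, this equals $s_-(g_0\lambda)+o(\lambda^\beta)$. Thus

$$\pi^{-1}\mathrm{Im}\langle s_-(z\gamma)\rangle=\tfrac43\,p(g_0\lambda)+o(\lambda^\beta).\tag{25}$$

The averaged trace per cell of $(H-z)^{-1}$ is $2(L-z)^{-1}_{00}+\langle m_0G_{00}\rangle$, the first term coming from the transverse branches. By (14),

$$\langle m_0G_{00}\rangle=\langle\gamma\,s(z\gamma)\rangle,\qquad \langle G_{00}\rangle=\langle\gamma\rangle+O(\lambda).$$

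Moreover $|\langle(\gamma-g_0)[s(z\gamma)-\bar m]\rangle|\le C\lambda^\beta\|\gamma-g_0\|\,\|\gamma\|^\beta=o(\lambda^\beta)$. Therefore

$$\langle m_0G_{00}\rangle=\bar m\langle G_{00}\rangle+g_0\big[s(g_0\lambda)-\bar m\big]+o(\lambda^\beta).$$

Since $T/\lambda\to\bar m$, (9) and (24) show that $\pi^{-1}$ times the imaginary part of the trace is

$$\frac{(2+\bar m^{3/2})\lambda^{1/2}}{4\pi^2}+g_0\,p(g_0\lambda)+o(\lambda^{1/2}+\lambda^\beta).\tag{26}$$

Apply (25) and (26) at $z=\omega^2+\Delta\zeta$, where $\Delta=(\omega+h)^2-\omega^2$ and $\zeta$ is fixed. Their right sides are independent of $\zeta$ within the stated errors. Rescale the two spectral measures by $\Delta$, and divide them by $\lambda^\beta$ and $\lambda^{1/2}+\lambda^\beta$ respectively. Along subsequences, their Poisson integrals then converge to constants, so the measures converge vaguely to the corresponding multiples of Lebesgue measure. Evaluating them on $[0,1]$ and using $\Delta/h\sim2\omega$ gives (6). This completes the proof. ∎

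As an example, take $p(M)=\sqrt M/18$ on $(0,9)$. Then $c^2=3$, corresponding to a Poisson ratio of $1/4$, and fewer than 6% of the cells have a negative bulk modulus. The theorem gives a Lorentzian line with $\Gamma\sim(\pi/2)\sqrt{g_0}\,Q^2$, a density of states proportional to $\omega^2$, and $F_0\approx0.6$. Replacing each $K_x$ by $|K_x|$ removes the frustration and reduces the width to $o(|Q|^{3-\epsilon})$ for every $\epsilon>0$.

Equation (7) also bears on a difficulty noted in Ref. [1]. The frustrated glasses studied there had $\rho\propto\omega^{d-1}$ with $d\approx2.4$, so the rule $\alpha=d+1$ would require $\alpha\approx3.4$, far above the measured values. When $F$ tends to a constant, (7) gives $\Gamma\propto\rho$, that is, $\alpha=d-1$. This yields $1.4$ for $d=2.4$, and $2$ for a Debye-like spectrum. The comparison is only indicative, since those samples were small and topologically disordered.

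The result has limits. The uniform shear modulus is essential to the proof and leaves the transverse waves undamped. The edge exponent $\beta$ is an input, and we have not shown that Lennard-Jones glasses select $\beta=1/2$. When $p$ vanishes near zero, the method bounds the width but does not determine its exponent.

In conclusion, for a stable three-dimensional solid with independent disorder, we have derived the longitudinal line shape, the density of states and the frustration index with their exact leading coefficients. The attenuation is proportional to the product of the last two. The $Q^2$ law marks the boundary between the solids whose lowest modes stay frustrated and those in which the frustration dies out.
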